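# Exactly solvable Laughlin-like and Jain-like states in synthetic ladders with any number of legs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evidence for Laughlin-like states in flux ladders comes from weak-coupling bosonization, from simulations, and from a hard-core mapping whose image is still an interacting problem. We construct finite-range ladders, with any number of legs, that are unitarily equivalent to free fermions at every ratio $t_\perp/t$ of rung to leg hopping. On two legs they host the whole Laughlin series, bosonic and fermionic, and we obtain the phase boundaries and the chiral current exactly. When the synthetic dimension is closed, we prove that the ring at filling $\nu=r/(1+fr)$ has exactly $1+fr$ ground states, a gap, and Hall conductance $\nu$. For a Laughlin-like liquid an arbitrarily weak closing bond suffices, which gives an equilibrium definition of its fractional conductance. The gapped states are stable against weak translation-invariant interactions. At Laughlin filling they are continuously connected to the ladder with ordinary hopping and hard-core repulsion only. We also find that the square-root singularity of the current occurs in the chemical potential, while in the density the current has corners.

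## I. Introduction

A ladder pierced by a magnetic flux is the narrowest system that can show traces of the fractional quantum Hall effect. Cold atoms realize it when their internal states serve as the legs [1]. Coupled-wire arguments [2] predict that, near filling $\nu=1/p$, the rung hopping gaps all modes except one counter-propagating pair [3–5].

Calvanese Strinati *et al.* [6] identified this Laughlin-like state by its central charge and by two cusps in the chiral current. They simulated bosons at $\nu=1/2$ and reached fermions at $\nu=1/3$ through an approximate mapping, in both cases for $t_\perp\ll t$. They left four problems open: the regime $t_\perp\sim t$, the rest of the Laughlin series, longer synthetic dimensions, and an equilibrium characterization of the fractional conductance. Later simulations closed the synthetic dimension and found charge-$1/2$ excitations [7].

The closest analytical work is that of Cornfeld and Sela [5] and Taddia *et al.* [8]. They remove the length occupied by a hard core, which turns a fractional filling into an integer one. The compressed ladder, however, is a Hubbard ladder with infinite repulsion, which has not been solved at $t_\perp\neq0$. The fractional pumping of Ref. [8] relies on the expectation that the free-fermion gap survives this repulsion.

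In this article we keep their compression and supply the missing ingredient: a local Hamiltonian whose compressed image is *free*. We use it to address the four problems above.

1. On two legs, every fraction $1/p$ is realized at every $t_\perp/t$, with exact phase boundaries and chiral current.
2. With a closed synthetic dimension and any number of legs, the Jain fractions [9] are realized at every $t_\perp/t$. The gap, the degeneracy and the Hall conductance are derived, with no spectral assumption.
3. These gapped states persist under weak perturbations. At Laughlin filling and strong rung hopping we also prove the expectation of Ref. [8], under a mild condition on the flux.

Giving particles a finite width is a known operation on solvable models, as is the momentum-dependent boundary condition it produces [10]. Exact fractional ground states are known for specially designed lattices and Landau-level chains [11]. A continuum model has been argued to have an integer-filling spectrum at fractional filling [12]. Our construction instead keeps the dispersive ladder bands and yields their entire spectrum, including the coupled-wire regime $t_\perp\ll t$. Its price is an infinite core with an engineered contact interaction.

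Section II defines the model and states the mapping. Section III treats the open synthetic dimension and Sec. IV the closed one. Section V discusses experimental requirements, and Sec. VI concludes. Longer derivations are in the appendices. We set $\hbar$ and the lattice spacing to one.

## II. Synthetic ladders with a permeable hard core

### A. Model

We consider $N$ atoms on $L$ rungs, with legs $m=0,\dots,W-1$ and density $n=N/L$. The flux per plaquette is $\Phi=2\pi/q$, with integer $q\ge3$, and the filling is $\nu=2\pi n/(W\Phi)$. We fix an integer $f\ge1$, the number of flux quanta attached to each atom, and set

$$
\xi=\frac{fq}{W},\qquad \omega=e^{-i\Phi\xi}=e^{-2\pi i f/W}. \tag{1}
$$

We require $\xi$ to be an integer. For any $W\ge2$ and $f$, this holds when $q$ is a multiple of $W$.

Let $\psi(x;m)$ be the amplitude of $\hat a^\dagger_{x_1,m_1}\cdots\hat a^\dagger_{x_N,m_N}|0\rangle$, with ordered positions. We impose two conditions. First, $x_{l+1}-x_l\ge\xi$. Second, two atoms *in contact*, meaning $x_{l+1}-x_l=\xi$, obey

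$$
\psi(x;\dots,m,m',\dots)=-\omega^{m'-m}\,\psi(x;\dots,m',m,\dots). \tag{2}
$$

Both conditions are the infinite-strength limit of a two-body repulsion of range $\xi$. Let $\hat{\mathcal P}$ project onto the states that satisfy them. The Hamiltonian is $\hat H=\hat{\mathcal P}(\hat H_0+\hat H_\perp+\hat H_U)\hat{\mathcal P}$, where

$$
\begin{aligned}
\hat H_0&=-t\sum_{j,m}\hat g_j\left(\hat a^\dagger_{j+1,m}\hat a_{j,m}+\mathrm{H.c.}\right),\\
\hat H_\perp&=\sum_j e^{-i\Phi j}\Big(t_\perp\sum_{m=0}^{W-2}\hat a^\dagger_{j,m+1}\hat a_{j,m}+t_\times e^{i\chi}\,\hat a^\dagger_{j,0}\hat a_{j,W-1}\Big)+\mathrm{H.c.},\\
\hat H_U&=U\sum_j\hat n_j\hat\ell^-_j,\qquad \hat g_j=\sqrt{(1+\hat\ell^-_j)(1+\hat\ell^+_{j+1})}.
\end{aligned}\tag{3}
$$

Here $t,t_\perp>0$ and $\hat n_j$ is the rung occupation. The operator $\hat\ell_j^\pm$ counts the occupied rungs in the sequence $j\pm\xi,\dots,j\pm(W-1)\xi$ that precede the first empty one. The bond $t_\times$ closes the synthetic dimension, and $\chi$ is the flux through the resulting tube. All terms have finite range.

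On two legs, $\hat H_U=U\sum_j\hat n_j\hat n_{j+\xi}$, and a hop gains a factor $\sqrt2$ for each contact it makes or breaks.

The atoms may be fermions or hard-core bosons. Their order never changes, so the matrix elements are the same. Equation (2) lets the *leg labels* pass through one another, and it determines which statistics is natural:

- If $W$ divides $f$, then $\omega=1$. The interaction is $\mathrm{SU}(W)$ invariant and admits only the antisymmetric channel, in which fermions meet.
- If $W=2$ and $f$ is odd, then $\omega=-1$. It admits only $\uparrow\downarrow+\downarrow\uparrow$, in which hard-core bosons meet.

In these two families the interaction is real, and time reversal is broken only by the rung phases. For the remaining pairs $(W,f)$ the contact interaction is complex, and the results below still hold.

At $U=\infty$ contact is forbidden and $\hat g_j$ drops out. We then recover the hard-core density-density ladder of Refs. [5,6,8].

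### B. Exact mapping

For open ends we define

$$
y_l=x_l-\xi(l-1),\qquad \psi(x;m)=\prod_l\omega^{(l-1)m_l}\,\phi(y;m). \tag{4}
$$

The coordinates $y_l$ lie on a compressed ladder of $L'=L-(N-1)\xi$ rungs. Atoms in contact share a compressed rung.

*For all values of the parameters, $\hat H$ is unitarily equivalent to the fermionic Hubbard ladder*

$$
\hat H'=-t\sum_{y,m}\left(\hat d^\dagger_{y+1,m}\hat d_{y,m}+\mathrm{H.c.}\right)+\hat H_\perp[\hat d]+\frac U2\sum_y\hat n'_y(\hat n'_y-1). \tag{5}
$$

Here $\hat H_\perp[\hat d]$ is the rung term of Eq. (3) written with the new fermions, and $\hat n'_y$ is their rung occupation. The proof is in Appendix A. In the thermodynamic limit, the densities and fillings are related by

$$
\frac1n=\frac1{n'}+\xi,\qquad \frac1\nu=\frac1{\nu'}+f. \tag{6}
$$

At $U=0$ the eigenstates are Slater determinants in the compressed variables, although the atoms interact strongly. We take $U=0$ unless stated otherwise.

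## III. Laughlin-like states in bosonic and fermionic ladders

In this section $t_\times=0$ and $p=1+f$. The low-energy spectrum is that of the free ladder, so the central charge $c$ is the number of pairs of Fermi points.

### A. Helical region

Let $W=2$, $c_\Phi=\cos(\Phi/2)$ and $s_\Phi=\sin(\Phi/2)$. The compressed bands are

$$
E_\pm(k)=-2tc_\Phi\cos k\pm R(k),\qquad R(k)=\sqrt{4t^2s_\Phi^2\sin^2k+t_\perp^2}. \tag{7}
$$

Appendix B shows that $c=1$ for $n_1<n<n_2$, where

$$
n_i=\frac{n_i'}{1+\xi n_i'},\qquad n'_{1,2}=\frac1\pi\arccos\Big(\cos\Phi\pm\frac{t_\perp}{t}c_\Phi\Big). \tag{8}
$$

The argument of the arccosine is clipped to $[-1,1]$. This interval contains $\nu=1/p$ for every $t_\perp$, and it shrinks linearly to that filling as $t_\perp\to0$. If $t_\perp<2t\min(c_\Phi,s_\Phi^2/c_\Phi)$, both ends are Lifshitz transitions to $c=2$ liquids. By Sec. II A, even $p$ describes bosons and odd $p$ describes fermions.

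The mapping has a simple interpretation in bosonization, which our derivations do not use. A long-wavelength fluctuation of the integrated density is multiplied by $1+\xi n'=p$ under compression. The free pinned field $\theta_s+\varphi'_c$ is therefore the Laughlin field $\theta_s+p\varphi_c$. The model is a microscopic realization of the refermionization point discussed in Ref. [6].

For $W\ge3$, provided $q$ does not divide $W$, a $c=1$ region of width at least of order $t_\perp/t$ surrounds $\nu=1/p$ at weak rung hopping. Its two gapless modes originate on the outer legs (Appendix B).

### B. Chiral current

For $W=2$ we define $J_c=-L^{-1}\langle\partial_\Phi\hat H\rangle$, with the interaction held fixed. Let $k_o$ be the outer Fermi momentum and $k_i$ the inner one, with $k_i=0$ in the helical region. We set $\eta=-1$ at the lower transition and $\eta=+1$ at the upper one, so that $n'=(k_o+\eta k_i)/\pi$. Appendix C gives

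$$
J_c=J_0+\frac{\xi\,ts_\Phi}{1+\xi n'}\,B_0B_1, \tag{9}
$$

where

$$
J_0=\frac{ts_\Phi}{\pi}\left[\int_{k_i}^{k_o}\frac{2tc_\Phi\sin^2k}{R(k)}\,dk-\sin k_o-\eta\sin k_i\right],\qquad
B_d=\frac{t_\perp}{\pi}\int_{k_i}^{k_o}\frac{\cos dk}{R(k)}\,dk. \tag{10}
$$

The quantity $J_0$ is the current of the free ladder. The relation $J_c=(L'/L)J_c'$ of Ref. [6] is exact at $U=\infty$, but at finite $U$ it omits the current carried by exchange. Indeed, Eq. (9) approaches $J_0$ at weak rung hopping, and it approaches $(L'/L)J_0$ only at strong rung hopping.

Let $\mu$ be the chemical potential of the atoms and $\tau=t_\perp/t$. At $\nu=1/p$,

$$
\frac{\partial J_c}{\partial\mu}=\frac{\nu}{2\pi}\left[1+O(\tau^2\ln^2\tau)\right]. \tag{11}
$$

This is the response of a fractional edge, but it is quantized only as $\tau\to0$.

Now let $\beta_d=\xi B_d/(1+\xi n')$, evaluated at a transition, where $0<\beta_d<1$. On the $c=2$ side of that transition,

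$$
\begin{aligned}
\delta J_c&=-ts_\Phi(1+\eta\beta_0)(1+\eta\beta_1)\,\delta n'+O(\delta n'^2),\\
\delta n'&=\frac\eta\pi\sqrt{\frac{|\delta\mu|}{(1+\xi n')\alpha_\eta}}+O(\delta\mu),
\end{aligned}\tag{12}
$$

with $\alpha_\eta=2t^2s_\Phi^2/t_\perp+\eta tc_\Phi$. The current thus has a square-root singularity in $\mu$, with a nonzero coefficient for every $p$.

As a function of density, the current has a corner. The slope $dJ_c/dn'$ inside the helical region exceeds the slope outside by

$$
ts_\Phi\left[(1+\eta\beta_1)(1+\eta b)+(1+\eta\beta_0)(1+\eta b\cos k_o)\right]>0, \tag{13}
$$

where $b=t_\perp/R(k_o)<1$.

Reference [6] transfers the square root from the Fermi energy to the density by a linear expansion. The linear coefficient vanishes on the $c=2$ side, where the density of states diverges. The term $\sqrt{n_1-n}$ is therefore absent even for free fermions. A similar difference between ensembles is known for two-component Fermi gases [13].

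## IV. Quantized fractional Hall conductance

### A. Ground states on a ring

We now close the ladder into a ring with boundary twist $\theta$. The compressed length is $L'=L-N\xi$. We take $L'$ to be a multiple of $q$, and $N=WrL'/q$ with integer $r\ge1$. Then $\nu'=r$ and

$$
p=1+fr,\qquad L=pL',\qquad \nu=r/p .
$$

Consider the following property of the compressed ring. It is verified in Secs. IV B and IV C.

**(G)** For every twist $\vartheta$ and every $\chi$, the $N$-particle ground state of $\hat H'$ is unique, with a gap at least $\Delta>0$ independent of $L'$. Its Chern number over the torus $(\vartheta,\chi)$ is $C$.

*If (G) holds, the physical ring has exactly $p$ low-lying states. They lie within $O(1/L)$ of one another and are separated from all other states by at least $\Delta-O(1/L)$. Inserting one flux quantum through the ring permutes them cyclically, and their total Chern number is $C$.*

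To prove this, extend $\psi$ to all ordered positions with $x_N+\xi\le x_1+L$, subject to

$$
\psi(x_2,\dots,x_N,x_1+L;m_2,\dots,m_N,m_1)=(-1)^{N-1}e^{i\theta}\psi(x;m).
$$

For bosons the sign is absorbed into $\theta$. Define a cyclic shift and a magnetic translation by

$$
\begin{aligned}
(\mathcal C\phi)(y;m)&=(-1)^{N-1}\phi(y_2,\dots,y_N,y_1+L';m_2,\dots,m_N,m_1),\\
(\mathcal T\phi)(y;m)&=\omega^{-\sum_lm_l}\,\phi(y_1+\xi,\dots,y_N+\xi;m).
\end{aligned}
$$

They commute with each other and with $\hat H'$, because $e^{i\Phi L'}=1$ and $\omega=e^{-i\Phi\xi}$. Since $\omega^N=1$, Eq. (4) turns the boundary condition into

$$
\mathcal C\mathcal T\phi=e^{i\theta}\phi. \tag{14}
$$

We diagonalize $\mathcal T$, with eigenvalue $e^{iK}$. Equation (14) becomes $\mathcal C\phi=e^{i\vartheta}\phi$, with $\vartheta=\theta-K$. This is the boundary condition of a compressed fermionic ring with twist $\vartheta$. The physical eigenstates are therefore exactly the compressed eigenstates, at any twist, that satisfy $\vartheta+K=\theta$ modulo $2\pi$.

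By (G), the compressed ground state has a definite momentum $K(\vartheta,\chi)$, continuous in both arguments. The operator $\mathcal C^N$ translates all particles by $L'$, and $\omega^{L'}=1$. Hence $\mathcal T^{L'}=\mathcal C^{N\xi}$ and $e^{iL'K}=e^{iN\xi\vartheta}$. Continuity gives $K=(N\xi/L')\vartheta+K_0=fr\vartheta+K_0$, with constant $K_0$. The consistency condition is thus

$$
\theta=p\,\vartheta+K_0\pmod{2\pi}. \tag{15}
$$

It has exactly $p$ solutions $\vartheta$, which are permuted cyclically under $\theta\to\theta+2\pi$. Every other physical eigenstate is an excited state of a compressed ring.

It remains to bound the variation of the compressed ground-state energy $E_0(\vartheta)$. If the twist is spread uniformly, then $\|\partial_\vartheta^2\hat H'\|=O(1/L')$. Take the ground state at a minimum of $E_0$ as a trial state for the other twists. The first-order term vanishes, so $E_0$ varies by $O(1/L')$. This proves the claims about the splitting and the gap.

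Finally, the Chern number of the $p$ states does not depend on the connection used to compute it. We use the compressed Berry connection on each state. By Eq. (15), their $p$ curvature integrals over $0\le\theta<2\pi$ join into one integral over $0\le\vartheta<2\pi$. The total is $C$, which completes the proof.

The Hall conductance is the Chern number per ground state [14]. In units of $e^2/h$,

$$
\sigma_H=\frac{C}{1+fr}. \tag{16}
$$

We orient the torus so that $C>0$.

### B. Laughlin series and Jain sequence

At $U=0$, property (G) concerns only a band structure. We verify it in two situations.

**Weak closing bond.** Take a Laughlin-like liquid of Sec. III at exactly $\nu=1/(1+f)$. For $W=2$ the rung hopping is arbitrary. Appendix B shows that every sufficiently small $t_\times>0$ opens a gap of order $t_\times$, with $r=C=1$. An infinitesimal coupling between the two edges therefore produces a $p$-fold ground state with $\sigma_H=1/p$. Unlike Eq. (11), this equilibrium characterization has no corrections in $t_\perp/t$.

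**Uniform tube.** Let $t_\times=t_\perp$. A Fourier transform over the legs splits $\hat H'$ into $W$ Harper chains, with potentials

$$
2t_\perp\cos(\Phi y-\varphi_\lambda),\qquad \varphi_\lambda=(\chi+2\pi\lambda)/W,\qquad\lambda=0,\dots,W-1 .
$$

At flux $2\pi/q$ and any nonzero $t$ and $t_\perp$, the $r$th gap of the Hofstadter spectrum is open for $r<q/2$ [15]. The bands below it have total Chern number $r$ [16]. As $\chi$ varies by $2\pi$, the phases $\varphi_\lambda$ together cover the circle once. Thus (G) holds with $C=r$.

We obtain our main result. *For every $W\ge2$, every $t_\perp/t>0$ and every $1\le r<q/2$, the uniform tube at $\nu=r/(1+fr)$ has exactly $1+fr$ ground states, a gap no smaller than the $r$th Hofstadter gap as $L\to\infty$, and*

$$
\sigma_H=\nu=\frac{r}{1+fr}. \tag{17}
$$

The quasiparticle charge follows by counting. Adding $W$ atoms at fixed $L$ shortens the compressed ring by $fq$ rungs, which removes $Wfr$ states from the filled bands. Hence $Wp$ fermions must occupy the upper bands, and each accounts for a charge $1/p$.

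### C. Stability

The first stability result removes the need for fine tuning. Let $\hat V$ be any translation-invariant, finite-range perturbation that conserves the population of each leg. Examples are a small $U$, further density-density interactions, and errors in $\hat g_j$.

*In both situations of Sec. IV B, the degeneracy, the gap and the Hall conductance persist for $\hat H+\hat{\mathcal P}\hat V\hat{\mathcal P}$ whenever the local terms of $\hat V$ are below a threshold independent of $L$.*

The second result connects the solvable model to one with density-density interactions only.

*For the uniform tube with $r=1$, $q\ge2W$ and sufficiently large $t_\perp/t$, property (G) holds with $C=1$ for all $0\le U\le\infty$.*

Both statements are proved in Appendix D. At $U=\infty$, the second gives $p$ gapped ground states and $\sigma_H=1/p$ for the closed version of the hard-core ladder of Refs. [5,6,8]. It also provides a gapped path to that ladder from the solvable state at arbitrarily small $t_\perp/t$: first increase $t_\perp$, and then increase $U$.

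## V. Experimental realizability

A convenient choice is $W=2$ and $\Phi=\pi/2$. Bosons at $\nu=1/2$ then require $\xi=2$ and $n=1/4$. Fermions at $\nu=1/3$ require $\xi=4$ and $n=1/6$. Both transitions persist up to $t_\perp=\sqrt2\,t$, whereas the simulations of Ref. [6] lost the double cusp for $t_\perp\gtrsim0.1\,t$.

For the uniform tube at this flux, the Harper secular equation is

$$
E^4-4(t^2+t_\perp^2)E^2+4t^4\sin^22k+4t_\perp^4\sin^22\varphi=0 .
$$

The first gap is therefore

$$
\Delta=\sqrt{2\left(t^2+t_\perp^2+\sqrt2\,tt_\perp\right)}-\sqrt{2\left(t^2+t_\perp^2-\sqrt2\,tt_\perp\right)}, \tag{18}
$$

which is about $1.5\,t$ at $t_\perp=t$.

The solvable point needs a finite-range blockade, a strong exchange at its edge, and density-dependent hopping. We do not propose an implementation of this combination. The $U=\infty$ end of the gapped phase needs only the blockade, for which Ref. [6] suggests Rydberg dressing.

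## VI. Conclusions and perspectives

We have solved a family of finite-range synthetic ladders at arbitrary rung hopping. On two legs it contains all Laughlin-like liquids. With a closed synthetic dimension of any length, it contains stable gapped states with the degeneracy and Hall conductance of the Jain sequence.

The results have three limits. First, they do not solve the short-range Hamiltonians simulated in Ref. [6], nor the $U=\infty$ ladder at weak rung hopping. Second, stability is proved for the gapped states, at infinite core strength and without disorder; it is not proved for the gapless liquids. Third, the ground states differ in momentum, as in a thin-torus crystal [7,8], and we do not claim topological order.

A natural next question is whether (G) holds for all $U\ge0$ when $t_\perp\ll t$. By Eq. (5), this is now a question about the repulsive Hubbard ladder at integer filling.

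## Appendix A: Proof of the mapping

Under Eq. (4), the spacing condition becomes $1\le y_1\le\dots\le y_N\le L'$. Equation (2) says that $\phi$ is antisymmetric in the leg labels of particles on the same compressed rung. Thus $\hat{\mathcal P}$ acts as the antisymmetrizer on each rung.

Let $\Psi(y;m)$ be a fully antisymmetric $N$-fermion wave function, and let $\kappa_y$ be the rung occupations. On ordered configurations, set

$$
\phi(y;m)=\Big(N!\big/\textstyle\prod_y\kappa_y!\Big)^{1/2}\,\Psi(y;m). \tag{A1}
$$

The squared prefactor counts the distinct orderings of the positions. Hence Eq. (A1) is a unitary map onto the allowed space. We check the three terms of the Hamiltonian in turn.

**Rung hopping.** Raising $m_l$ carries the phase $e^{-i\Phi x_l}=e^{-i\Phi y_l}\omega^{l-1}$. The last factor is removed by Eq. (4). Since $\omega^W=1$, the same is true for the closing bond. The result is symmetric among particles on the same rung, so it commutes with $\hat{\mathcal P}$ and equals $\hat H_\perp[\hat d]$.

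**Interaction.** A compressed rung with $\kappa$ particles contributes $U[0+1+\dots+(\kappa-1)]=U\kappa(\kappa-1)/2$.

**Leg hopping.** Free hopping acts as $-t\sum_{l,\pm}\Psi(y\pm e_l;m)$. Suppose one rung holds $\kappa$ particles and the next holds $\kappa'-1$. By antisymmetry, the $\kappa$ terms that displace a particle from the first rung to the second sum to

$$
\kappa\,\mathcal A\,\Psi(y+e_{\rm last};m).
$$

Here $e_{\rm last}$ displaces the last of the $\kappa$ particles, and $\mathcal A$ antisymmetrizes their labels. The prefactors in Eq. (A1) contribute the ratio $\sqrt{\kappa'/\kappa}$. The matrix element on $\phi$ is therefore $-t\sqrt{\kappa\kappa'}\,\mathcal A$.

On the physical ladder, only this last atom can move to the right. For its hop, $\ell^-_j=\kappa-1$ and $\ell^+_{j+1}=\kappa'-1$, so $\hat{\mathcal P}\hat H_0\hat{\mathcal P}$ has the same matrix element. The opposite hops follow by Hermitian conjugation.

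All these steps are local, so they also apply to the extended wave functions of Sec. IV A.

## Appendix B: Band structure of the compressed ladder

Let $\bar m=m-(W-1)/2$ and $\hat d_{y,m}=e^{-i\bar m\Phi y}\tilde d_{y,m}$. At $t_\times=0$, the Bloch matrix is tridiagonal. Its diagonal entries are $-2t\cos(k-\bar m\Phi)$ and its off-diagonal entries are $t_\perp$.

**Two legs.** With $z=\cos k$,

$$
(E-E_+)(E-E_-)=4t^2z^2+4tc_\Phi Ez+E^2-4t^2s_\Phi^2-t_\perp^2. \tag{B1}
$$

For $E_-(0)<E<\min[E_+(0),E_-(\pi)]$, this quadratic is negative at $z=1$ and positive at $z=-1$. There is then exactly one pair of Fermi points, and $n'=k_o/\pi$.

At $E=E_\mp(0)$ one root is $z=1$. The sum of the roots is $-c_\Phi E/t$, so the other root is $\cos\Phi\pm c_\Phi t_\perp/t$. This gives Eq. (8). If this second root lies in $(-1,1)$, an inner pair of Fermi points appears beyond the threshold, with

$$
E_\eta(k_i)-E_\eta(0)=\eta\,\alpha_\eta k_i^2+O(k_i^4). \tag{B2}
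$$

**More legs.** At $t_\perp=0$, leg $m$ crosses the energy $E_*=-2tc_\Phi$ at $k=(\bar m\pm\frac12)\Phi$, with slope $\pm v$ and $v=2ts_\Phi$. The right mover of leg $m$ is degenerate with the left mover of leg $m+1$. First-order degenerate perturbation theory moves each such pair at least $t_\perp-O(t_\perp^2)$ away from $E_*$. Different pairs at the same $k$ do not couple at this order, because $q\ge3$.

Two modes remain unpaired: the right mover of leg $W-1$ at $k=W\Phi/2$, and the left mover of leg $0$ at $k=-W\Phi/2$. These momenta are distinct when $q$ does not divide $W$. For small $t_\perp$ and a Fermi energy within $t_\perp/2$ of $E_*$, they give the only Fermi points $\pm k_F$. Counting states gives $n'-W/q=(k_F-W\Phi/2)/\pi$, which proves the claim of Sec. III A.

**Closing bond.** At $\nu'=1$ we have $k_F=W\Phi/2$. The closing bond is

$$
t_\times e^{i\chi-iW\Phi y}\,\tilde d^\dagger_{y,0}\tilde d_{y,W-1}+\mathrm{H.c.},
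$$

so it connects the two Fermi points. Let $u_m$ be the real Bloch eigenvector at $k_F$. The eigenvector at $-k_F$ is $u_{W-1-m}$. The matrix element between them is $t_\times\zeta(\chi)$, with

$$
\zeta(\chi)=u_{W-1}^2e^{i\chi}+\epsilon\,u_0^2e^{-i\chi}.
$$

Here $\epsilon=1$ if $2W\Phi$ is a multiple of $2\pi$, and $\epsilon=0$ otherwise.

For two legs, $u_1^2-u_0^2=2ts_\Phi\sin\Phi/R(\Phi)>0$ at every $t_\perp$. For more legs, $u_{W-1}^2\to1$ as $t_\perp\to0$. In both cases $\zeta$ never vanishes and winds once around the origin.

Near the crossing, the Hamiltonian is a two-level matrix with diagonal entries $\pm v_F\delta k$ and off-diagonal entry $t_\times\zeta$. Away from it, the occupied projector becomes independent of $\chi$ as $t_\times\to0$. The gap is therefore $2t_\times|\zeta|+O(t_\times^2)$, and the Chern number is the winding number, one.

## Appendix C: Calculation of the current

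Let $W=2$, and label the legs by $\sigma=\pm\frac12$. With $\hat X=\sum_jj\hat S^z_j$, we have $-\partial_\Phi\hat H_\perp=i[\hat X,\hat H_\perp]$. The rung term commutes with $\hat{\mathcal P}$, and commutators with $\hat H$ vanish in eigenstates. Therefore

$$
LJ_c=\big\langle i[\hat{\mathcal P}\hat H_0\hat{\mathcal P},\hat{\mathcal P}\hat X\hat{\mathcal P}]\big\rangle .
$$

A pair in contact does not contribute to $\hat{\mathcal P}\hat X\hat{\mathcal P}$. In compressed variables,

$$
\hat{\mathcal P}\hat X\hat{\mathcal P}=\sum_y\Big(y+\xi\sum_{y'<y}\hat n'_{y'}\Big)\hat S^z_y .
$$

A hop of spin $\sigma$ from $y$ to $y+1$ changes this operator by $\sigma[1+\xi(\hat n'_{y,-\sigma}+\hat n'_{y+1,-\sigma})]$. With $\hat\jmath_{y,\sigma}=it(\hat d^\dagger_{y+1,\sigma}\hat d_{y,\sigma}-\mathrm{H.c.})$, we obtain

$$
LJ_c=\sum_{y,\sigma}\sigma\big\langle[1+\xi(\hat n'_{y,-\sigma}+\hat n'_{y+1,-\sigma})]\,\hat\jmath_{y,\sigma}\big\rangle. \tag{C1}
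$$

We evaluate this by Wick's theorem. The spatial averages of the contractions converge to those of the infinite ladder. Indeed, the density of states has no point masses, so the Fermi function can be approximated in mean square by polynomials, and polynomials of the hopping matrix feel the ends only within a finite distance.

Each leg has density $n'/2$. The direct terms therefore give $(1+\xi n')J_0$ per compressed rung, where

$$
J_0=-\sum_{\rm occupied}\int\frac{dk}{2\pi}\,\partial_\Phi E_\pm(k)
$$

is the expression in Eq. (10).

The spin-flip contractions are $\langle\tilde d^\dagger_{y+d,\uparrow}\tilde d_{y,\downarrow}\rangle=-B_{|d|}/2$. Each of the two density factors in Eq. (C1) then has an exchange contraction with $\hat\jmath_{y,\sigma}$ equal to

$$
it\left(e^{i\sigma\Phi}-e^{-i\sigma\Phi}\right)\left(-\tfrac14B_0B_1\right)=\sigma\,ts_\Phi B_0B_1 .
$$

These terms sum to $\xi ts_\Phi B_0B_1$ per compressed rung. Dividing by $L/L'=1+\xi n'$ gives Eq. (9).

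At $k_i=0$ we have $B_1=t_\perp\operatorname{arsinh}(2ts_\Phi\sin k_o/t_\perp)/(2\pi ts_\Phi)$ and $B_1\le B_0\le n'$. Hence $0<\beta_d<1$. Differentiating Eq. (9) at $k_i=0$ gives

$$
\begin{aligned}
\pi\,\partial_{k_i}J_c&=-\eta\,ts_\Phi(1+\eta\beta_0)(1+\eta\beta_1),\\
\pi\,\partial_{k_o}J_c&=ts_\Phi\Big[\frac{2tc_\Phi\sin^2k_o}{R(k_o)}-\cos k_o+b\beta_1+b\beta_0\cos k_o-\beta_0\beta_1\Big].
\end{aligned}\tag{C2}
$$

The energy densities satisfy $e(n)=(1-\xi n)e'(n')$. The chemical potentials are thus related by $\mu=(1+\xi n')\mu'-\xi e'$, so that $d\mu=(1+\xi n')\,d\mu'$.

By Eq. (B2), $k_i$ grows as $|\delta\mu'|^{1/2}$, while $k_o$ changes only by $O(\delta\mu')$. The first line of Eq. (C2) then gives Eq. (12).

At a transition, $E_-(k_o)=E_\eta(0)$ implies $2tc_\Phi\sin^2k_o/R(k_o)=(1+\cos k_o)(1+\eta b)$. Inserting this into the difference of the two slopes gives Eq. (13).

Finally, at $k_o=\Phi$ and small $\tau$, we have $b=O(\tau)$ and $\beta_d=O(\tau\ln\tau)$. The second line of Eq. (C2) is $ts_\Phi[1+O(\tau^2\ln^2\tau)]$, and $\partial_kE_-=2ts_\Phi[1+O(\tau^2)]$. Together with $1+\xi n'=p$, this gives Eq. (11).

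## Appendix D: Proof of stability

### 1. Weak perturbations

We first show that the mapping preserves locality. Write $\hat V=\sum_j\hat V_j$, where $\hat V_j$ acts on rungs $j,\dots,j+D$ and vanishes when they are empty. Split $\hat V_j$ according to the index $l$ of the first atom on those rungs, and set $y=j-\xi(l-1)$.

Before and after the action of $\hat V_j$, the affected atoms have compressed coordinates in $[y,y+D]$. Atoms outside this compressed interval are unaffected and cannot be in contact with those inside. The projected term thus acts only on the compressed rungs $y,\dots,y+D$.

This term depends on $l$ only through the number of atoms in the interval that precede the $l$th. The reason is that $\hat V$ is translation invariant and conserves $\sum_lm_l$, which cancels the common phase in Eq. (4). That number takes at most $W(D+1)$ values. Therefore

$$
\hat{\mathcal P}\hat V\hat{\mathcal P}=\sum_y\hat V'_y,\qquad \|\hat V'_y\|\le W(D+1)\,\|\hat V_j\|,
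$$

where each $\hat V'_y$ is local and conserves particle number. The sum commutes with $\mathcal C$ and $\mathcal T$.

We now use the stability theorem for free fermions [17]:

> Suppose a finite-range quadratic Hamiltonian has no one-particle level within $\rho>0$ of the chemical potential. Add a finite-range interaction, even in the fermion operators, whose local terms are sufficiently small. Then the ground state is unique and the gap is at least $\rho/2$. The threshold is independent of the system size.

The hypotheses hold uniformly in $\vartheta$ and $\chi$. The particle number and the Chern number are integers, so they remain constant as $\hat V$ is switched on. Thus (G) holds, and Sec. IV A applies.

### 2. Arbitrary repulsion at strong rung hopping

We work in the Harper basis of Sec. IV B, in which the Hubbard term keeps its form. Set $\mu'=-2t_\perp c_\Phi$. Call the two sites adjacent to a potential minimum of a given species a *dimer*. Call all other sites of that species *high*.

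Minima of different species are $q/W\ge2$ rungs apart, so the dimers occupy disjoint rungs. Every high site lies at least $2t_\perp(c_\Phi-\cos\Phi)$ above $\mu'$.

Let a minimum lie at distance $\delta\le\frac12$ from its nearest site. The dimer energies relative to $\mu'$ are $-\varepsilon_1$ and $\varepsilon_2$, where

$$
\varepsilon_1=2t_\perp(\cos\Phi\delta-c_\Phi),\qquad \varepsilon_2=2t_\perp\big(c_\Phi-\cos\Phi(1-\delta)\big).
$$

Both are bounded above and below by positive multiples of $t_\perp(\frac12-\delta)$, with constants depending only on $q$. With the hopping included, the two dimer levels have product $-(\varepsilon_1\varepsilon_2+t^2)$ and modulus at most $\max(\varepsilon_1,\varepsilon_2)+t$. They therefore lie on opposite sides of $\mu'$, at a distance of at least a constant times $t$.

Divide the ring into cells of $q$ rungs without cutting any dimer. Let $\hat h$ contain the potentials, the chemical potential, the dimer hopping and the Hubbard term of one cell. At $U=0$, its ground state $\Omega$ fills the lower level of each dimer. This state has no doubly occupied rung. The Hubbard term is nonnegative and annihilates $\Omega$. After subtracting the ground-state energy, we therefore have, for all $0\le U\le\infty$,

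$$
\hat h\ge\gamma_1t\,\big(1-|\Omega\rangle\langle\Omega|\big),\qquad \hat h\ge\gamma_2t_\perp\hat N_{\rm high}. \tag{D1}
$$

The constants $\gamma_1,\gamma_2>0$ depend only on $q$.

Each remaining hopping term involves a high site, with occupation $\hat n_{\rm high}$. By the Cauchy–Schwarz inequality, its expectation value in a normalized state is bounded in modulus by

$$
2t\langle\hat n_{\rm high}\rangle^{1/2}\le\sqrt{tt_\perp}\,\langle\hat n_{\rm high}\rangle+t\sqrt{t/t_\perp}. \tag{D2}
$$

We apply Yarotsky's theorem [18] in the following form:

> Consider a translation-invariant periodic chain with two-site terms $h_x$ that are diagonal in a product basis. Suppose each annihilates a product state $\Omega\otimes\Omega$ and is at least one on its orthogonal complement. There are constants $\alpha,\beta>0$ such that two-site perturbations obeying $|\langle w_x\rangle|\le\alpha\langle h_x\rangle+\beta$ leave a unique ground state and a gap. The constants and the gap bound depend only on the range of the terms.

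A Jordan–Wigner transformation, with the twist spread uniformly, puts our problem in this form. Each cell is one site, $h_x$ is the sum of $\hat h$ over two adjacent cells, and the energy unit is $\gamma_1t$. For $U=\infty$ we restrict the Hilbert space of each cell.

By Eqs. (D1) and (D2), both the relative bound and the additive constant are $O(\sqrt{t/t_\perp})$, uniformly in $U$, $\vartheta$ and $\chi$. The theorem therefore applies at large $t_\perp/t$. By continuity in the remaining hopping, the ground state has $W$ particles per cell.

At fixed size, the ground state is continuous in $U$ up to $U=\infty$. Its Chern number thus keeps its $U=0$ value, $C=1$. This proves (G).
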